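\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Pfaff}{Pfaff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{Real induced Ginibre ensemble of random matrices\\ and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the formula of Fischmann, Bruzda, Khoruzhenko, Sommers and \.Zyczkowski for the Pfaffian correlation kernel of the real induced Ginibre ensemble. It covers every even dimension $N$ and every real parameter $L\ge0$. One integration by parts turns the skew-symmetric product of the ensemble into a Gaussian integral over the plane, in which the monomials are orthogonal, and the kernel can then be read off. No matrix average, normalisation constant or recurrence has to be evaluated. We correct two entries of the printed kernel and recover the ring of eigenvalues together with its edge profiles.
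\end{abstract}

\section{Introduction}

Of the three ensembles of non-Hermitian Gaussian matrices proposed by Ginibre \cite{Gi}, the real one was the last to be solved, since its spectrum has both a real and a complex component. The joint density of its eigenvalues is due to Lehmann and Sommers \cite{LS} and to Edelman \cite{E}. Sinclair \cite{Si} wrote averages over this density as Pfaffians. The correlation functions were then found by Forrester and Nagao \cite{FN07}, by Sommers and Wieczorek \cite{So,SW}, and by Borodin and Sinclair \cite{BS}. The last of these works treats a general weight. It reduces the correlation functions to the inverse of the Gram matrix of a skew-symmetric product of polynomials, and leaves that inverse to be found for each ensemble.

The real induced Ginibre ensemble consists of real $N\times N$ matrices $G$ with density
\begin{equation}\label{ens}
p_{\mathrm{IndG}}(G)\propto|\det G|^{L}\exp\bigl(-\tfrac12\Tr G^TG\bigr),\qquad L\ge0 .
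\end{equation}
It was introduced by Fischmann, Bruzda, Khoruzhenko, Sommers and \.Zyczkowski \cite{F}, who obtained it for integer $L$ from rectangular Gaussian matrices. Their main result, Theorem 4.1 of \cite{F}, gives its correlation kernel for even $N$. The proof relates the kernel to the mean product of two characteristic polynomials and reduces that mean to a Selberg--Aomoto integral. It then extracts skew-orthogonal polynomials and sums the even and odd parts of the kernel separately.

A shorter route has since become standard, see the review by Byun and Forrester \cite{BF}. There the skew-orthogonal polynomials are expressed as matrix averages by a theorem of Akemann, Kieburg and Phillips \cite{AKP}. The averages were evaluated for (\ref{ens}) by Forrester \cite{Fo}, and an elementary evaluation was found by Forrester and Ipsen \cite{FI}. The skew norms are deduced from the exact normalisation of the joint density in consecutive dimensions, after which the kernel still has to be summed.

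In this work we start from the same two general results as these proofs, the density of \cite{LS,E} and the Pfaffian formula of \cite{BS}. The representation by matrix averages, their evaluation and the computation of the norms are all replaced by a single identity, Lemma \ref{lem}. It says that the skew product of an even polynomial $f$ with $z^k$ is an explicit multiple of the $k$-th Taylor coefficient of a weighted primitive of $f$.

The idea of integrating by parts has a history. The closest work is that of Forrester and Nagao \cite{FN08} on the partly symmetric real Ginibre ensemble. They derive recurrences for the real and complex parts of the skew product by repeated partial integration. The cancellation of terms on the real axis and the use of planar orthogonality both appear there. Byun and Lee \cite{BL} apply Green's theorem to the skew product restricted to a disc. For $L=0$, Sommers and Wieczorek \cite{So,SW} inferred from Edelman's density that the inverse Gram matrix is tridiagonal. They also obtained the density of real eigenvalues by a partial integration, which we adapt in Appendix \ref{appB}. For Hermitian matrices, differentiation links the orthogonal and unitary classes in a similar way \cite{AFNM}. Our contribution is to apply the partial integration to the primitive. This gives a closed formula in place of recurrences, and it also accounts for the cut-off at degree $N$.

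The paper is arranged as follows. Section \ref{sec:real} recalls the two general results, derives the kernel, and deduces the eigenvalue densities and their limits. Section \ref{sec:concl} contains closing remarks. The two calculations on which the proof rests are written out in the appendices.

\section{Real induced Ginibre ensemble}\label{sec:real}

As in \cite{F}, the dimension $N$ is even throughout. We write $\C_+$ for the open upper half-plane, and $\gamma(a,x)$ and $\Gamma(a,x)$ for the lower and upper incomplete Gamma functions.

\subsection{The joint distribution of eigenvalues}

Define a weight by
\[
\omega(x)=|x|^Le^{-x^2/2}\quad(x\in\R),\qquad
\omega(z)=z^Le^{-z^2/2}\sqrt{\erfc(\sqrt2\,|\im z|)}\quad(z\notin\R),
\]
with the principal branch of $z^L$. Then, for $z=x+iy$,
\begin{equation}\label{ww}
\omega(z)\omega(\bar z)=|z|^{2L}e^{y^2-x^2}\erfc(\sqrt2\,|y|).
\end{equation}
Let $k+2l=N$. The density of having real eigenvalues $\lambda_1,\dots,\lambda_k$ and eigenvalues $z_1,\dots,z_l$ in $\C_+$, both lists unordered, is
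\begin{equation}\label{jpdf}
c\,\frac{2^l}{k!\,l!}\,\bigl|\Delta(\lambda_1,\dots,\lambda_k,z_1,\bar z_1,\dots,z_l,\bar z_l)\bigr|
\prod_{j=1}^k\omega(\lambda_j)\prod_{j=1}^l\omega(z_j)\omega(\bar z_j).
\end{equation}
Here $\Delta$ is the Vandermonde determinant and $c$ depends only on $N$ and $L$. For $L=0$ this is the theorem of \cite{LS,E}. The general case follows on multiplying by $|\det G|^L$, which is a function of the eigenvalues. The value of $c$ will not be needed.

\subsection{The correlation functions}

Let $R_{n,m}$ be the joint intensity of $n$ distinct real eigenvalues and $m$ distinct eigenvalues in $\C_+$. For real polynomials $f,g$ put
\begin{align}
(f,g)={}&\int_\R\!\int_\R\sgn(x'-x)\,\omega(x)\omega(x')f(x)g(x')\,dx\,dx'\nonumber\\
&+2i\int_\C\sgn(\im z)\,\omega(z)\omega(\bar z)f(z)g(\bar z)\,d^2z .\label{skew}
\end{align}
Let $q_0,\dots,q_{N-1}$ be a basis of the real polynomials of degree less than $N$, with Gram matrix $A=[(q_a,q_b)]$. Set
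\begin{equation}\label{DS}
DS_N(u,v)=2\,\omega(u)\omega(v)\sum_{a,b}(A^{-1})_{ba}\,q_a(u)q_b(v).
\end{equation}
A change of basis $q\mapsto Tq$ sends $A$ to $TAT^T$, so (\ref{DS}) does not depend on the basis. Define further
\[
(\epsilon g)(x)=\frac12\int_\R\sgn(y-x)g(y)\,dy\quad(x\in\R),\qquad
(\epsilon g)(z)=i\,g(\bar z)\quad(z\in\C_+),
\]
and, with a subscript indicating the variable acted on,
\begin{equation}\label{SI}
S_N(u,v)=\epsilon_vDS_N(u,v),\qquad IS_N(u,v)=\epsilon_u\epsilon_vDS_N(u,v).
\end{equation}
For a basis of skew-orthogonal polynomials these are the definitions used in \cite{F}.

The theorem of Borodin and Sinclair \cite[Sections 6--7]{BS} applies to densities of the form (\ref{jpdf}) with a general weight. It states that for $u_1,\dots,u_n\in\R$ and $u_{n+1},\dots,u_{n+m}\in\C_+$,
\begin{equation}\label{pf}
\begin{gathered}
R_{n,m}(u_1,\dots,u_{n+m})=\Pfaff\bigl[K_N(u_a,u_b)\bigr]_{a,b=1}^{n+m},\\
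K_N(u,v)=\begin{bmatrix}DS_N(u,v)&S_N(u,v)\\-S_N(v,u)&IS_N(u,v)+\mathcal E(u,v)\end{bmatrix},
\end{gathered}
\end{equation}
where $\mathcal E(u,v)=\frac12\sgn(u-v)$ if $u$ and $v$ are both real, and $\mathcal E=0$ otherwise.

The problem is thus to evaluate (\ref{DS}) and (\ref{SI}). The following lemma is proved in Appendix \ref{appA}.

\begin{lem}\label{lem}
Let $f$ be an even polynomial. The equation $p'+(L/z-z)p=f$ has exactly one entire solution with $p(0)=0$, namely
\begin{equation}\label{p}
p(z)=z\int_0^1s^Le^{(1-s^2)z^2/2}f(sz)\,ds=\sum_kp_kz^k ,
\end{equation}
and for every integer $k\ge0$
\begin{equation}\label{key}
(f,z^k)=h_k\,p_k,\qquad h_k=2\sqrt{2\pi}\,\Gamma(L+k+1).
\end{equation}
\end{lem}

We apply the lemma to the even polynomials
\[
f_k=(L+k)z^{k-1}-z^{k+1}\quad(k=1,3,\dots,N-3),\qquad f_{N-1}=(L+N-1)z^{N-2}.
\]
For $k\le N-3$ the differential equation is solved by $p=z^k$. For $k=N-1$, formula (\ref{p}) gives $p=z^{N-1}+O(z^{N+1})$. In both cases
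\begin{equation}\label{dual}
(f_k,z^l)=h_k\,\delta_{kl}\qquad(0\le l\le N-1).
\end{equation}
Two polynomials of the same parity have zero product, as one sees by changing the sign of all integration variables in (\ref{skew}). Hence the Gram matrix of $f_1,z,f_3,z^3,\dots,f_{N-1},z^{N-1}$ is block diagonal, with blocks $\bigl[\begin{smallmatrix}0&h_k\\-h_k&0\end{smallmatrix}\bigr]$. In particular these $N$ polynomials form a basis, and (\ref{DS}) becomes
\[
DS_N(u,v)=\frac{\omega(u)\omega(v)}{\sqrt{2\pi}}\sum_{k=1,3,\dots,N-1}\frac{f_k(u)v^k-u^kf_k(v)}{\Gamma(L+k+1)} .
\]
With $c_j=(uv)^j/\Gamma(L+j+1)$ for $0\le j\le N-2$, we have
\[
\sum_{k=1,3,\dots,N-1}\frac{f_k(u)v^k}{\Gamma(L+k+1)}=v\sum_{j\ \mathrm{even}}c_j-u\sum_{j\ \mathrm{odd}}c_j .
\]
Subtracting the same expression with $u$ and $v$ exchanged, we obtain
\begin{equation}\label{D}
DS_N(u,v)=(v-u)\,s_N(u,v),\qquad
s_N(u,v):=\frac{\omega(u)\omega(v)}{\sqrt{2\pi}}\sum_{j=0}^{N-2}\frac{(uv)^j}{\Gamma(L+j+1)} .
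\end{equation}

It only remains to apply $\epsilon$, which is done in Appendix \ref{appB}. To state the result, let $x\in\R$ and $u\in\C$, and put
\[
m_j(x)=\int_0^x\omega(y)y^j\,dy=(\sgn x)^{j+1}\,2^{\frac{L+j-1}2}\,\gamma\bigl(\tfrac{L+j+1}2,\tfrac{x^2}2\bigr),
\]
\[
r_N(x,u)=\frac{\omega(u)u^{N-1}}{\sqrt{2\pi}}\,\frac{m_{N-2}(x)}{\Gamma(L+N-1)},\qquad
t(x,u)=\frac{\omega(u)}{\sqrt{2\pi}}\,\frac{2^{\frac L2-1}\,\Gamma\bigl(\frac L2,\frac{x^2}2\bigr)}{\Gamma(L)},
\]
with $t=0$ when $L=0$.

\begin{thm}[{\cite[Theorem 4.1]{F}}]\label{main}
Let $N$ be even and let $L\ge0$ be real. For $x,y\in\R$, $z,w\in\C_+$ and $u,v\in\R\cup\C_+$, the entries of the kernel (\ref{pf}) are
\begin{align*}
DS_N(u,v)&=(v-u)\,s_N(u,v),\\
S_N(u,w)&=i(\bar w-u)\,s_N(u,\bar w),\\
S_N(u,x)&=s_N(u,x)+r_N(x,u)+t(x,u),\\
IS_N(z,w)&=(\bar z-\bar w)\,s_N(\bar z,\bar w),\\
IS_N(x,z)&=-IS_N(z,x)=-i\bigl[s_N(x,\bar z)+r_N(x,\bar z)+t(x,\bar z)\bigr],
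\end{align*}
and $IS_N(x,y)=\int_x^yS_N(u,y)\,du$. Explicitly, with $M_j=m_j(y)-m_j(x)$,
\[
IS_N(x,y)=\frac1{\sqrt{2\pi}}\Biggl[\sum_{j=0}^{N-2}\frac{\omega(y)y^jM_j}{\Gamma(L+j+1)}
+\frac{m_{N-2}(y)M_{N-1}}{\Gamma(L+N-1)}
+\frac{2^{\frac L2-1}\Gamma\bigl(\frac L2,\frac{y^2}2\bigr)M_0}{\Gamma(L)}\Biggr],
\]
where the last term is absent for $L=0$.
\end{thm}

To compare this with the arXiv text of \cite{F}, one must read $x^L$ there as $|x|^L$, read $\im z$ as $|\im z|$ inside $\erfc$, and order the arguments of the lower left entry of $K_N$ as in (\ref{pf}). All entries then agree, apart from two of the real/real ones.

First, $S_N(x,y)$ is printed with $t(x,y)$ in place of $t(y,x)$. This is a misprint, since by definition $S_N(x,y)$ is $\omega(x)$ times a polynomial in $x$. Second, the printed $IS_N(x,y)$ results from integrating $(y-u)s_N(u,y)$ where $s_N(u,y)$ is required, and it carries an overall sign error. For example, at $L=2$ and $y=0$ it gives the negative of the value defined by (\ref{SI}).

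\subsection{Real and complex eigenvalue densities}

By (\ref{pf}), the densities of complex and real eigenvalues are $\rho_N^C(z)=S_N(z,z)$ and $\rho_N^R(x)=S_N(x,x)$. Let
\[
F_a(r)=\frac{\gamma(a/2,r^2/2)}{\Gamma(a/2)}\qquad(r\ge0)
\]
be the distribution function of the $\chi$ law with $a$ degrees of freedom, and let $F_0=1$. The recurrence for $\gamma(a,x)$ in $a$ gives
\[
B(r):=e^{-r^2}\sum_{j=0}^{N-2}\frac{r^{2(L+j)}}{\Gamma(L+j+1)}=F_{2L}(\sqrt2\,r)-F_{2L+2N-2}(\sqrt2\,r).
\]
Theorem \ref{main} and the duplication formula for $\Gamma$ then yield
\begin{align}
\rho_N^C(z)&=\sqrt{2/\pi}\;y\,e^{2y^2}\erfc(\sqrt2\,y)\,B(|z|),\qquad y=\im z>0,\label{rhoC}\\
\rho_N^R(\pm r)&=\frac{B(r)}{\sqrt{2\pi}}+\tfrac12F_{L+1}'(r)\bigl(1-F_L(r)\bigr)+\tfrac12F_{L+N}'(r)F_{L+N-1}(r).\label{rhoR}
\end{align}

\subsection{Asymptotic analysis}

In this form the densities give the limits stated without proof in \cite[Theorems 4.2--4.4]{F}.

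\begin{thm}
Let $L=N\alpha$ with $\alpha>0$ fixed, and let $N\to\infty$.
\begin{enumerate}
\item[(a)] Fix $z\in\C_+$ and $x\in\R$ off the boundary of the ring $\sqrt\alpha<|u|<\sqrt{\alpha+1}$. Inside the ring $\rho_N^C(\sqrt Nz)\to1/\pi$ and $\rho_N^R(\sqrt Nx)\to1/\sqrt{2\pi}$. Outside it both limits are zero.
\item[(b)] The mean number of real eigenvalues is $\sqrt{2/\pi}\,(\sqrt{L+N}-\sqrt L)+O(1)$.
\item[(c)] Fix $\xi\in\R$ and $0<\phi<\pi$, and let $r=\sqrt L-\xi$ or $r=\sqrt{L+N}+\xi$. Then
\[
\rho_N^C(re^{i\phi})\to\frac{\erfc(\sqrt2\,\xi)}{2\pi},\qquad
\rho_N^R(r)\to\frac{\erfc(\sqrt2\,\xi)}{2\sqrt{2\pi}}+\frac{e^{-\xi^2}\erfc(-\xi)}{4\sqrt\pi}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Stirling's formula, $F_a'(\sqrt a+\xi)\to\pi^{-1/2}e^{-\xi^2}$ locally uniformly as $a\to\infty$. Since $F_a'$ is unimodal, the convergence is uniform in $\xi$. By Scheff\'e's lemma, $F_a(\sqrt a+\xi)\to\frac12\erfc(-\xi)$ uniformly as well. The factor in front of $B$ in (\ref{rhoC}) tends to $1/\pi$ as $y\to\infty$. Substituting these limits in (\ref{rhoC}) and (\ref{rhoR}) proves (a) and (c).

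The $\chi$ law has mean $\sqrt a+o(1)$, so $\int_0^\infty B(r)\,dr=\sqrt{L+N}-\sqrt L+o(1)$. The last two terms of (\ref{rhoR}) are non-negative and contribute at most $2$ to the integral over $\R$. This proves (b).
\end{proof}

The first term of the real edge profile is half of the one printed in \cite{F}. The factor $\frac12$ is needed to match the bulk density as $\xi\to-\infty$.

\section{Concluding remarks}\label{sec:concl}

The proof uses two properties of the function $\sgn(y)\erfc(\sqrt2|y|)$. Its jump at $y=0$ cancels the contribution of the real eigenvalues to the skew product. Its derivative elsewhere converts $e^{y^2-x^2}$ into the rotation invariant weight $e^{-|z|^2}$. This explains why the kernel of the real ensemble is built from the same truncated series as that of the complex induced ensemble. The terms $t$ and $r_N$ come from the two ends of that series, as equation (\ref{ode}) below shows. Neither property depends on $L$ being an integer.

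\appendix

\section{Proof of Lemma \ref{lem}}\label{appA}

The function $p$ in (\ref{p}) is entire and odd. The substitution $x'=sx$ gives
\begin{equation}\label{prim}
\omega(x)p(x)=\int_0^x\omega(x')f(x')\,dx'\qquad(x\in\R).
\end{equation}
For $x>0$ the differential equation reads $(\omega p)'=\omega f$. Together with $p(0)=0$ it is therefore equivalent to (\ref{prim}) on the positive axis. The first assertion follows by analytic continuation.

For $z=x+iy$ put
\[
H(z)=|z|^{2L}e^{y^2-x^2}p(z)\,\bar z^{\,k},\qquad E(y)=\sgn(y)\erfc(\sqrt2\,|y|).
\]
Since $p(0)=0$, the function $H$ is continuously differentiable on the whole plane. By (\ref{p}), both $p$ and $p'$ are bounded by a polynomial in $|z|$ times $e^{x^2/2}$. So $H$ and its first derivatives are bounded by a polynomial times $e^{y^2-x^2/2}$. As $|E(y)|\le e^{-2y^2}$, all the integrals below converge absolutely and there are no boundary terms at infinity.

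Because $\omega f$ is even, (\ref{prim}) gives $\int_\R\sgn(x'-x)\omega(x)f(x)\,dx=2\omega(x')p(x')$. The first term of $(f,z^k)$ in (\ref{skew}) is therefore
\begin{equation}\label{realpart}
2\int_\R H(x)\,dx .
\end{equation}

Next, $y^2-x^2=-\frac12(z^2+\bar z^2)$, so the differential equation gives
\[
\partial_zH=|z|^{2L}e^{y^2-x^2}f(z)\,\bar z^{\,k}.
\]
By (\ref{ww}) and $2i\partial_z=i\partial_x+\partial_y$, the second term of $(f,z^k)$ is $\int_\C E(y)(i\partial_x+\partial_y)H\,d^2z$. The derivative in $x$ integrates to zero. The function $E$ jumps by $2$ at $y=0$ and has derivative $-2\sqrt{2/\pi}\,e^{-2y^2}$ elsewhere. Integrating by parts in $y$, we find that the second term equals
\begin{equation}\label{cpart}
-2\int_\R H(x)\,dx+2\sqrt{2/\pi}\int_\C e^{-2y^2}H(z)\,d^2z .
\end{equation}
In the sum of (\ref{realpart}) and (\ref{cpart}) the integrals over $\R$ cancel, and
\[
(f,z^k)=2\sqrt{2/\pi}\int_\C|z|^{2L}e^{-|z|^2}p(z)\,\bar z^{\,k}\,d^2z=2\sqrt{2\pi}\,\Gamma(L+k+1)\,p_k .
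\]
In the last step the angular integration selects the term $p_kz^k$. \qed

\section{Proof of Theorem \ref{main}}\label{appB}

The entry $DS_N$ is given by (\ref{D}). At a point of $\C_+$ the operator $\epsilon$ conjugates the argument and multiplies by $i$. This gives $S_N(u,w)$ and $IS_N(z,w)$.

Now let $u\in\C$ and let $y\ne0$ be real. Since $\omega'(y)=(L/y-y)\omega(y)$, we have
\[
(\partial_y+y)s_N(u,y)=\frac{\omega(u)\omega(y)}{\sqrt{2\pi}}\sum_{j=0}^{N-2}\frac{u^jy^{j-1}}{\Gamma(L+j)},
\]
where $1/\Gamma(0)=0$. The product $u\,s_N(u,y)$ is the same expression with the sum running over $1\le j\le N-1$. Subtraction leaves
\begin{equation}\label{ode}
DS_N(u,y)=-\partial_ys_N(u,y)+\frac{\omega(u)}{\sqrt{2\pi}}
\left[\frac{\omega(y)/y}{\Gamma(L)}-\frac{u^{N-1}\,\omega(y)y^{N-2}}{\Gamma(L+N-1)}\right].
\end{equation}
Apply $\epsilon$ in the variable $y$ and evaluate at $x\in\R$. The function $s_N(u,\cdot)$ is absolutely continuous and vanishes at $\pm\infty$, so the first term gives $s_N(u,x)$. For an odd integrable function $g$ one has $\epsilon g(x)=\int_{|x|}^\infty g$, so the second term gives $t(x,u)$. For an even one $\epsilon g(x)=-\int_0^xg$, so the third term gives $r_N(x,u)$. This proves the formula for $S_N(u,x)$, for every complex $u$.

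The entry $IS_N$ is antisymmetric, because $DS_N$ is. Hence
\[
IS_N(x,z)=-IS_N(z,x)=-iS_N(\bar z,x),
\]
which is the stated formula. Finally, $\epsilon g(x)-\epsilon g(y)=\int_x^yg$ for real $x$ and $y$. Taking $g=S_N(\cdot,y)$ and using $IS_N(y,y)=0$, we get $IS_N(x,y)=\int_x^yS_N(u,y)\,du$. The function $S_N(\cdot,y)$ is a linear combination of the functions $\omega(u)u^j$, and the integral of $\omega(u)u^j$ from $x$ to $y$ is $M_j$. This gives the explicit expression. \qed

\end{document}
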